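\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dc}[1]{#1\mathord{\downarrow}}
\newcommand{\Lang}[1]{\mathsf{L}(#1)}
\newcommand{\tower}{\mathsf{tower}}
\newcommand{\Loop}{\mathsf{Loop}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\br}{\mathsf{br}}
\newcommand{\fold}{\mathsf{fold}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Use}{\mathsf{U}}
\newcommand{\emb}{\trianglelefteq}
\newcommand{\bits}[1]{\langle #1\rangle}

\begin{document}

\title[Downward closures of recursion schemes]{Downward closures of recursion
schemes are elementary precisely up to order three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Downward closures are known to be computable for the word languages of all
higher-order recursion schemes. The algorithm is a reduction to an
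unboundedness problem, which has elementary complexity at every fixed order.
For the downward closure itself, elementary bounds have been established up to
order~2, that is, for indexed languages.

We show that downward closures of schemes of order $k$ can be computed in
elementary time if and only if $k\le 3$. At order~3, they are unions of ideals
of at most five-fold exponential length. At order~4, they can require automata
of non-elementary size, and comparing them is $\mathsf{TOWER}$-hard, already
over three letters.
\end{abstract}

\maketitle

\section{Introduction}
Deleting letters from the words of a language $L$ in all possible ways yields
its \emph{downward closure} $\dc{L}$. This set is always
regular~\cite{Haines}. It can therefore stand in for an infinite-state
component in the analysis of a larger system, provided that an automaton for it
can be found.

Zetzsche~\cite{Z15} proved that for classes effectively closed under rational
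transductions, such an automaton can be computed exactly if the
\emph{simultaneous unboundedness problem (SUP)} is decidable. This problem asks
whether a given $L\subseteq a_1^*\cdots a_n^*$ satisfies
$\dc{L}=a_1^*\cdots a_n^*$. He deduced computability for the \emph{indexed
languages}. The same criterion then gave computability for \emph{higher-order
pushdown automata}~\cite{HKO} and for all \emph{higher-order recursion
schemes}~\cite{CPSW}.

These results do not bound the size of the automaton. Parys~\cite{Parys} showed
that the diagonal problem, which subsumes the SUP, is
$(k-1)$-$\mathsf{EXPTIME}$-complete for word schemes of order $k$. The
reduction in~\cite{Z15}, however, is an unbounded search. Recently, Mandel,
Mascle, and Zetzsche~\cite{MMZ} obtained tight triply exponential bounds for
indexed grammars, which generate the same languages as schemes of
order~2~\cite{AMO}.

This work determines the orders at which elementary bounds exist. First, we
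prove an elementary bound for all schemes of order~3. It follows from a pumping
lemma in which the pumped words retain the original word as a subword. Second,
we prove that no elementary bound exists at order~4. Since the SUP is
elementary at that order, the equivalence in~\cite{Z15} does not preserve
elementary complexity.

We leave open the exact number of exponentials at order~3 and a matching upper
bound at order~4. The schemes in our lower bound are unsafe, so it makes no
claim about higher-order pushdown automata without collapse.

\section{Basic notions and results}
We write $u\preceq v$ if $u$ results from $v$ by deleting letters, so that
$\dc{L}=\{u\mid\exists v\in L\colon u\preceq v\}$. The number of occurrences of
$b$ in $w$ is $|w|_b$. An \emph{ideal} of \emph{length} $\ell$ over $\Sigma$ is
a concatenation of $\ell$ sets of the form $\{a,\varepsilon\}$ or $Y^*$, with
$a\in\Sigma$ and $\emptyset\ne Y\subseteq\Sigma$. Finite automata are
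nondeterministic and read at most one letter per edge.

Let $\exp_0(n)=n$, $\exp_{k+1}(n)=2^{\exp_k(n)}$, and $\tower(d)=\exp_d(1)$. A
bound is \emph{elementary} if it is at most $\exp_k(n)$ for a fixed $k$. The
class $\mathsf{TOWER}$ consists of the problems decidable in time
$\tower(f(n))$ for an elementary $f$, and hardness refers to elementary
many-one reductions~\cite{Schmitz}.

\subsection*{Recursion schemes}
Types are built from the ground type $o$ using $\to$. The \emph{order} of $o$
is $0$, and that of $\tau\to\tau'$ is
$\max\{\mathrm{ord}(\tau)+1,\mathrm{ord}(\tau')\}$. A \emph{scheme} has
finitely many typed nonterminals, including a start symbol $S$ of type $o$,
finitely many terminals of order at most~$1$, and finitely many rules
$F\,x_1\cdots x_k\to t$. Both sides of a rule have type $o$, and $t$ is an
applicative term over terminals, nonterminals, and the parameters $x_i$. A
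nonterminal may have several rules or none. The scheme generates the finite
terminal trees that can be derived from $S$ by outermost (call-by-name)
rewriting. Its \emph{order} is the largest order of a nonterminal, and its size
is the length of its description, including the types. We do not assume safety.

In a \emph{word scheme} $G$, the terminals are the letters $a\in\Sigma$, of
type $o\to o$, and an end marker $e$ of type $o$. Its language $\Lang{G}$
consists of the words $a_1\cdots a_m$ such that $G$ generates
$a_1(\cdots(a_m\,e))$.

We use two standard facts about word schemes of a fixed order $k\ge1$.
Emptiness is decidable in elementary time~\cite{Ong}. Moreover, a scheme of
order $k$ for the image under a finite-state transducer can be built in
polynomial time. For this, one makes the right-hand sides of bounded depth and
takes one copy of each nonterminal, terminal, and parameter for every state in
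which its output may begin.

\subsection*{Results}
Our main result is the following.
\begin{theorem}\label{main}
Downward closures of word schemes of order at most $k$ are computable in
elementary time if and only if $k\le3$.
\end{theorem}

It combines two more precise statements.
\begin{theorem}\label{upper}
There is a polynomial $p$ such that for every word scheme $G$ of order at
most~$3$, the set $\dc{\Lang{G}}$ is a union of ideals of length at most
$\exp_5(p(|G|))$. An automaton for it with at most $\exp_6(p(|G|))$ states can
be computed in elementary time.
\end{theorem}

\begin{theorem}\label{lower}
For each $d\ge1$, there is a word scheme $G_d$ of order~$4$ over $\{0,1,\#\}$,
of size polynomial in $d$, such that every automaton for $\dc{\Lang{G_d}}$ has
more than $\tower(d)$ states. Inclusion and equality of downward closures are
$\mathsf{TOWER}$-hard for word schemes of order~$4$ over this alphabet.
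\end{theorem}

Theorem~\ref{upper} rests on a pumping lemma, proved in
Section~\ref{sec:three}. Its threshold does not depend on the length of the
word to be retained.
\begin{proposition}\label{pumping}
There is a polynomial $p$ with the following property. Let $G$ be a word scheme
of order at most~$3$, let $b$ be a letter, and let $w\in\Lang{G}$ satisfy
$|w|_b\ge\exp_5(p(|G|))$. Then for every $k$, there is a $w'\in\Lang{G}$ with
$w\preceq w'$ and $|w'|_b\ge k$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $L=\Lang{G}\subseteq\Sigma^*$. For $\emptyset\ne Y\subseteq\Sigma$, let
$v_Y$ be a word that lists each letter of $Y$ once. A transducer of polynomial
size maps $L$ to $\{\dot u\,b^m\,\ddot w\mid u\,v_Y^m\,w\in\dc{L}\}$, where the
dots denote two disjoint copies of $\Sigma$ and $b$ is a new letter. Applying
Proposition~\ref{pumping} to these languages gives a number $M\ge1$, five-fold
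exponential in a polynomial of $|G|$, such that for all $u$, $w$, and $Y$,
\begin{equation}\label{threshold}
u\,v_Y^M\,w\in\dc{L}\quad\text{implies}\quad u\,Y^*w\subseteq\dc{L}.
\end{equation}

We claim that every $x\in Y^*$ belongs to an ideal $I$ of length at most
$(2M|\Sigma|)^{|Y|}$ such that $uxw\in\dc{L}$ implies $uIw\subseteq\dc{L}$ for
all $u,w$. We use induction on $|Y|$, the case $Y=\emptyset$ being trivial. If
$v_Y^M\preceq x$, take $I=Y^*$. Otherwise, matching $v_Y^M$ greedily in $x$
gives $x=x_0a_1x_1\cdots a_mx_m$, where $m<M|Y|$ and each $x_i$ avoids some
letter of $Y$. Let $I_i$ be the ideal for $x_i$. Replacing the $x_i$ one at a
time shows that $I=I_0\{a_1,\varepsilon\}I_1\cdots\{a_m,\varepsilon\}I_m$ is as
claimed.

Hence $\dc{L}$ is the union of the ideals of length at most
$(2M|\Sigma|)^{|\Sigma|}$ that it includes. There are at most six-fold
exponentially many candidates. By~\eqref{threshold}, a candidate is included in
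$\dc{L}$ if and only if $\dc{L}$ contains the word obtained by writing $a$ for
each $\{a,\varepsilon\}$ and $v_Y^M$ for each $Y^*$. This is an emptiness test
for an order-$3$ scheme of elementary size.
\end{proof}

For Theorem~\ref{lower}, we show in Section~\ref{sec:four} that at order~4, a
subword of the output can certify the length of a very long loop. Recall that a
context-free grammar is \emph{linear} if each right-hand side has at most one
nonterminal.
\begin{proposition}\label{ruler}
For each $d\ge1$, there are a number $K\ge\tower(d)$, languages
$C_0,C_1,\ldots\subseteq(\{0,1\}^*\#)^{d+1}$, and a word $u\in C_K$ such that
$u\in\dc{C_n}$ only for $n=K$. Given $d$ and a linear grammar $H$ over
$\{0,1\}$, one can construct, in time polynomial in $d+|H|$, a word scheme of
order~$4$ for
\[ L_H=\{vx\mid x\in\Lang{H},\ v\in C_{|x|}\}. \]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{lower}]
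The word $u$ and all words of $L_H$ contain exactly $d+1$ letters $\#$. Thus,
for $x\in\{0,1\}^*$,
\begin{equation}\label{slice}
ux\in\dc{L_H}\quad\text{if and only if}\quad
x\in\dc{(\Lang{H}\cap\{0,1\}^K)}.
\end{equation}
If $\Lang{H}=0^*$, an automaton for $\dc{L_H}$ accepts $u0^K$, but no $u0^m$
with $m>K$. It therefore has more than $K$ states.

For hardness, we use invalid computations of a fixed length, as in~\cite{Z16}.
Consider a deterministic Turing machine that runs in time $\tower(f(n))$ with
$f$ elementary, and an input. Let $A\subseteq\{0,1\}^*$ consist of the words
that begin with the encoding of an accepting computation on this input,
terminated by an end marker. The usual construction~\cite{BB} yields a linear
grammar $H$ for the complement of $A$. Let $H'$ generate $\{0,1\}^*$. Choose an
elementary $d$ such that the encoding, if it exists, has length at most
$\tower(d)$. If the machine rejects, then $L_{H'}=L_H$. If it accepts, there is
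an $x\in A$ of length $K$, and $ux\in\dc{L_{H'}}\setminus\dc{L_H}$
by~\eqref{slice}.
\end{proof}

\section{Schemes of order four}\label{sec:four}
\subsection*{Overview}
We program with \emph{pools}, which are lists from which an entry can be picked
nondeterministically. If a pool is rebuilt using $k$ picks, at most $k$ entries
survive, and the output can reveal which ones did. This mechanism and its
encoding in schemes are taken from Uezato's work on the membership
problem~\cite{Uezato}. There, the picks are counted on a higher-order stack,
which leads to schemes of order six and more.

Our programs have only a finite control, so picks must be counted differently.
Each loop runs for an arbitrary number of iterations and produces a language as
its certificate. If this language contains a particular word, the number of
iterations was correct. From certified loops of length $K$, we build certified
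loops of length about $2^K$, by prescribing lifetimes of pool entries that are
nested like a binary tree.

\subsection{Pool programs}
A \emph{pool program} has a nondeterministic finite control and three kinds of
registers. A \emph{language register} holds a finite language, initially
$\emptyset$. A \emph{number register} holds a positive integer, initially~$1$.
A \emph{pool} holds a finite list of finite languages, initially the empty list
$[\,]$. \emph{Expressions} are built from words, $\emptyset$, language
registers, and the union $\bigcup P$ of the entries of a pool $P$. The
operations are union, concatenation, and the power $E^m$ for a number register
$m$. The instructions are
\[ x:=E,\quad m:=2m,\quad P:=[\,],\quad P:=P',\quad
\text{append $x$ to $P$},\quad x:=\mathsf{pick}(P). \]
The last one copies an arbitrary entry of $P$ into $x$, and blocks if there is
none. A run ends by outputting an expression. The language of the program is
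the union of the outputs of all its runs.

\begin{lemma}\label{compile}
A pool program can be translated in polynomial time into a word scheme of
order~$4$ with the same language.
\end{lemma}
\begin{proof}
Let $s$ be the type $o\to o$. A language is represented by a term $t$ of type
$s$ such that $t\,z$ derives exactly its words, followed by $z$. A number $m$
is represented by the map $E\mapsto E^m$, of type $s\to s$. A pool is
represented by a term $P$ of type $(s\to o)\to o$ such that $P\,k$ rewrites,
without output, to $k\,t$ for exactly its entries $t$. The empty language and
the empty pool are nonterminals without rules. The other operations are given
by
\begin{align*}
\mathsf{Eps}\,z&\to z, & \mathsf{Cat}\,x\,y\,z&\to x\,(y\,z),\\
\mathsf{Or}\,x\,y\,z&\to x\,z\mid y\,z, & \mathsf{Append}\,P\,x\,k&\to P\,k\mid k\,x,\\
\mathsf{One}\,x\,z&\to x\,z, & \mathsf{Double}\,m\,x\,z&\to m\,x\,(m\,x\,z),\\
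\mathsf{Union}\,P\,z&\to P\,(\mathsf{At}\,z), & \mathsf{At}\,z\,x&\to x\,z.
\end{align*}
Each control state $q$ becomes a nonterminal $F_q$ whose parameters $\bar r$
are the registers. An update leading from $q$ to $q'$ becomes a rule
$F_q\,\bar r\to F_{q'}\,\bar r'$, where $\bar r'$ lists the updated terms. The
instruction $x:=\mathsf{pick}(P)$ becomes
\[ F_q\,\bar r\to P\,(F'\,\bar r),\qquad F'\,\bar r\,x'\to F_{q'}\,\bar r[x'/x] \]
with a new nonterminal $F'$. Outputting $E$ becomes $F_q\,\bar r\to E\,e$, and
the rule for $S$ supplies the initial values. An outermost derivation now
consists of a run of the program followed by the derivation of one word of its
output. All parameters have order at most~$3$.
\end{proof}

\subsection{Certified loops}
Define
\[ K_0=6,\quad K_i=2^{K_{i-1}-1}-2,\qquad
\ell_0=3K_0,\quad \ell_i=2^{K_{i-1}}(7+2\ell_{i-1}). \]
Then $K_i\ge\tower(i)+2$ by induction. Let $\bits{j}$ be the three-digit binary
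representation of $j\in\{0,\ldots,7\}$.

A \emph{menu} $\Gamma$ is a list of five program fragments
$\gamma_1,\ldots,\gamma_5$, called \emph{commands}. We define programs
$\Loop_i(\Gamma)$ that execute some sequence of these commands. The sequence of
their numbers is the \emph{trace} of the run. Each level $i$ has its own
registers, among them language registers $c_i,z_i$ and, for $i\ge1$, a number
register $m_i$. We always require that $\Gamma$ does not access registers of
levels $\le i$.

The program $\Loop_0(\Gamma)$ sets $c_0:=\varepsilon$. Then, exactly $K_0$
times, it chooses $j\in\{1,\ldots,5\}$, executes $\gamma_j$, and sets
$c_0:=c_0\bits{j}$. For $i\ge1$, level $i$ also has language registers $x,y,U$,
pools $P_1,P_2,Q_1,Q_2$, and a scratch register for picks. Let $\Gamma_i$ be
the following menu:
\begin{enumerate}
\item append $x$ to $Q_1$;
\item pick an entry of $P_1$ and append it to $Q_2$;
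\item pick an entry of $P_1$ and append it to $Q_1$;
\item pick an entry of $P_2$ and append it to $Q_2$;
\item do nothing.
\end{enumerate}
Then $\Loop_i(\Gamma)$ is the program
\[
\begin{array}{rl}
1 & x:=\bits{0}z_{i-1};\ \ U:=\emptyset;\ \ P_1:=[\,];\ \ P_2:=[\,]\\
2 & \text{repeat any number of times:}\\
3 & \qquad\text{choose } j\in\{1,\ldots,5\};\ \ y:=\bits{j};\ \ \gamma_j\\
4 & \qquad Q_1:=[\,];\ \ Q_2:=[\,];\ \ \Loop_{i-1}(\Gamma_i);\ \ y:=y\,c_{i-1}\\
5 & \qquad U:=U\cup 0xy\cup 1(\bigcup P_2)y\\
6 & \qquad x:=y;\ \ P_1:=Q_1;\ \ P_2:=Q_2\\
7 & y:=\bits{7}z_{i-1};\ \ U:=U\cup 0xy\cup 1(\bigcup P_2)y\\
8 & c_i:=U^{m_i}.
\end{array}
\]
It contains one copy of $\Loop_{i-1}$, so it has $O(i)$ instructions besides
those of $\Gamma$. We call level $i$ \emph{calibrated} if $m_j=2^{K_{j-1}}$ and
$z_{j-1}=\{0^{\ell_{j-1}}\}$ for $1\le j\le i$.

\begin{lemma}\label{certificate}
For each $i$ and $w\in\{1,\ldots,5\}^{K_i}$, there is a word
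$\code_i(w)\in\{0,1\}^{\ell_i}$ such that the following holds for every
$\Gamma$, whenever level $i$ is calibrated.
\begin{itemize}
\item[(a)] Every run of $\Loop_i(\Gamma)$ ends with
$c_i\subseteq\{0,1\}^{\ell_i}$.
\item[(b)] Every execution of the command sequence $w$ extends to a run of
$\Loop_i(\Gamma)$ that ends with $\code_i(w)\in c_i$.
\item[(c)] Every run of $\Loop_i(\Gamma)$ that ends with $\code_i(w)\in c_i$
has trace $w$.
\end{itemize}
\end{lemma}
\begin{proof}
For $i=0$, take $\code_0(w)=\bits{w_1}\cdots\bits{w_{K_0}}$. Let $i\ge1$ and
assume the lemma for $i-1$. All words in $x$, in the pools, and in $y$ at
lines~5 and~7 have length $3+\ell_{i-1}$. Hence all words in $U$ have length
$7+2\ell_{i-1}$, which gives~(a).

\emph{The code.} Let $K=K_{i-1}$ and $h=K-2$. Order the set
$V=\{0,1\}^{\le h}$ lexicographically, with each word preceding its extensions,
and add a largest element $\infty$. For $v\in V$, let $v^+$ be its successor,
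and let $r(v)$ be the first element after all words with prefix $v$. Thus
\[ r(\varepsilon)=\infty,\qquad\text{and}\qquad
v^+=v0,\quad r(v0)=v1,\quad r(v1)=r(v)\quad\text{for $|v|<h$}. \]
To a non-empty $v=\beta_1\cdots\beta_k\in V$, we assign the trace
\[ \tau(v)=(3+\beta_1)\cdots(3+\beta_{k-1})\,(1+\beta_k)\,5^{K-k}. \]
The map $\tau$ is injective. There are exactly $K_i$ non-empty words in $V$. If
$v$ is the $t$-th of them, let $N(v)=\bits{w_t}\,\code_{i-1}(\tau(v))$. Let
also $N(\varepsilon)=\bits{0}0^{\ell_{i-1}}$ and
$N(\infty)=\bits{7}0^{\ell_{i-1}}$. The \emph{items} are the words
\[ 0\,N(v)\,N(v^+)\quad(v\in V)\qquad\text{and}\qquad
1\,N(v)\,N(r(v))\quad(|v|<h). \]
There are fewer than $2^K$ items. We let $\code_i(w)$ be a concatenation of
$2^K$ items in which each item occurs.

\emph{Proof of (b).} Perform one iteration for each non-empty $v\in V$, in
order, choosing the commands of $\Gamma$ according to $w$. Let $y_v$ be the
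value of $y$ at the end of iteration $v$, and let $y_\varepsilon$ be the
initial value of $x$. We maintain that after iteration $v$, we have $x=y_v$,
and $P_{1+\beta}$ lists the $y_u$ for which $u\beta$ is a prefix of $v$.

In iteration $v=u\beta$, execute the inner trace $\tau(v)$. Its commands~3
and~4 carry over the entries for the proper prefixes of $u$. If $\beta=0$, then
$x=y_u$, and command~1 puts it into $Q_1$. If $\beta=1$, the predecessor of $v$
has the prefix $u0$, so command~2 can copy $y_u$ from $P_1$ to $Q_2$. This
maintains the invariant, and by induction we can arrange that $N(v)\in y_v$.
All items of the first kind are then added to $U$. If $|v|<h$, the predecessor
of $r(v)$ has the prefix $v1$. Hence $y_v$ is in $P_2$ when line~5 or~7 is
executed for $r(v)$, and the items of the second kind are added as well.

\emph{Proof of (c).} Consider a run with $n$ iterations that ends with
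$\code_i(w)\in c_i$. Since the words in $U$ have equal length, $U$ contains
every item. We number the iterations by the \emph{times} $1,\ldots,n$ and
regard lines~1 and~7 as times $0$ and $n+1$. Let $y_t$ be the final value of
$y$ at time $t$, and let $y_0$ be the initial value of $x$.

Say that $t$ \emph{shows} $v$ if $N(v)\in y_t$. Because of the first three
letters, only $0$ shows $\varepsilon$ and only $n+1$ shows $\infty$. If $t$
shows a non-empty $v\in V$, then by induction the inner trace at time $t$ is
$\tau(v)$. So each time shows at most one element.

Each pool entry was put there by one command. By following picks backwards, we
can trace it to a command~1, which copied some $y_s$ at time $s+1$. We call $s$
the \emph{origin} of the entry. The two kinds of items yield the following.
\begin{itemize}
\item[(i)] For each $v\in V$, there is a time $t$ such that $t$ shows $v$ and
$t+1$ shows $v^+$.
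\item[(ii)] If $|v|<h$, there are times $s<t$ showing $v$ and $r(v)$,
respectively, such that $P_2$ has an entry of origin $s$ when time $t$ begins.
\end{itemize}
For each $v$ in (ii), fix such an entry. The executed commands that transported
it form the \emph{lineage} of $v$. It has one command at each time strictly
between $s$ and $t$, and their numbers spell a word in $1\,3^*\,2\,4^*$. Call
the commands~1 and~2 \emph{moves}. Then each lineage contains exactly two
moves. Lineages of different words have different origins and are thus
disjoint.

We prove by induction on $k\le h$ that each $v$ with $|v|\le k$ is shown by a
unique time $t(v)$. This is clear for $k=0$. Let $k\ge1$, assume it for shorter
words, and put $t(\infty)=n+1$. For $|u|<k$, the element $r(u)$ is $\infty$ or
no longer than $u$, so the lineage of $u$ runs from $t(u)$ to $t(r(u))$.

Let $t$ be any time that shows a word of length $k'$, where $1\le k'\le k$. We
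claim that for each $j<k'$, there is a $u$ of length $j$ with
$t(u)<t<t(r(u))$. For $j=0$, take $u=\varepsilon$. Suppose $u$ works for $j$
and $j+1<k'$. Then $t$ differs from $t(u0)$ and $t(u1)$. By (i), we have
$t(u0)=t(u)+1$, so $t>t(u0)$. Therefore $u0$ works if $t<t(u1)$, and $u1$ works
otherwise.

Hence $k'$ lineages of words shorter than $k$ pass through time $t$. The inner
trace at $t$ has only $k'$ commands other than~5, and one of them is a move.
This move must belong to one of these lineages. The words shorter than $k$ have
$2(2^k-1)$ moves in their lineages altogether. Consequently, at most
$2(2^k-1)$ times show a word of length between $1$ and $k$. This is exactly the
number of such words, and each of them is shown, by (i). So each is shown
exactly once, which completes the induction.

Now (i) gives $t(v^+)=t(v)+1$ for all $v\in V$. Thus $n=K_i$, and time $t$
shows the $t$-th non-empty word of $V$. The command chosen in line~3 at that
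time is therefore $w_t$.
\end{proof}

\subsection{Calibration}
It remains to set the number registers, for which we use the loops themselves.
We identify a single command with the menu consisting of five copies of it.

\begin{proof}[Proof of Proposition~\ref{ruler}]
Consider the following program, in which the for-loop is unrolled:
\[
\begin{array}{l}
z_0:=0^{\ell_0};\ \ c:=\varepsilon\\
\text{for } i=1,\ldots,d\text{:}\\
\qquad\Loop_{i-1}(m_i:=2m_i);\ \ c:=c\,c_{i-1}\#;\ \ z_i:=(0^7z_{i-1}z_{i-1})^{m_i}\\
\Loop_d(\gamma);\ \ c:=c\,c_d\#.
\end{array}
\]
First let $\gamma$ do nothing, and let $C_n$ be the union of the final values
of $c$ over all runs that execute $\gamma$ exactly $n$ times. Put $K=K_d$ and
\[ u=\code_0(1^{K_0})\#\cdots\#\,\code_d(1^{K_d})\#. \]
Then $u\in C_K$ by Lemma~\ref{certificate}(b).

Suppose $u\preceq v_0\#\cdots\#v_d\#\in C_n$, and fix a run that produces the
latter word. The letters $\#$ must be matched in order, so
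$\code_i(1^{K_i})\preceq v_i$ for each $i$. Level~$0$ is calibrated. If level
$i$ is calibrated, then $|v_i|=\ell_i$ by~(a), so $v_i=\code_i(1^{K_i})$.
By~(c), the call that produced $v_i$ executed exactly $K_i$ commands. For
$i<d$, this calibrates level $i+1$. For $i=d$, it gives $n=K$.

Finally, we may assume that the productions of $H$ have the forms $A\to aB$,
$A\to Ba$, and $A\to\varepsilon$. We keep a nonterminal of $H$ in the finite
control, starting with any $A$ that has a production $A\to\varepsilon$, and set
a new register $x'$ to $\varepsilon$. Now let $\gamma$ choose a production
$A\to aB$ or $A\to Ba$ in which $B$ is the current nonterminal, replace $B$ by
$A$, and set $x':=ax'$ or $x':=x'a$, respectively. At the end, the program
outputs $c\,x'$ if the current nonterminal is the start symbol. As $\gamma$
shares no register with the loops, this program has the language $L_H$, and
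Lemma~\ref{compile} applies.
\end{proof}

\section{Schemes of order three}\label{sec:three}
\subsection*{Overview}
We first pass from words to trees, which lowers the order to~2. Parameters are
then first-order function symbols, and a stretch of a derivation acts on them
by a substitution, whether or not the scheme is safe
(Section~\ref{sec:subst}). In a derivation with many $b$'s, we find a long
sequence of substitutions that contribute $b$'s (Section~\ref{sec:descents}).
This step adapts the idea behind Parys's flags and markers~\cite{Parys}. We
then show that every long sequence of substitutions has a factor whose
repetition only enlarges the resulting term (Section~\ref{sec:embed}).
Section~\ref{sec:pump} combines the two.

Asada and Kobayashi~\cite{AK17} also pump along tree embeddings, which they
obtain from Kruskal's theorem. To get a bound, we construct the embedding from
runs of equal idempotents. Such runs are used in~\cite{MMZ} for the stacks of
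indexed grammars.

\subsection{Substitutions}\label{sec:subst}
The passage to trees is the following known result.
\begin{theorem}[Asada and Kobayashi~\cite{AK20}]\label{totrees}
For each word scheme $G$ of order at most~$3$, there is a scheme of order at
most~$2$ and of size polynomial in $|G|$, with a binary terminal $\br$ and
nullary terminals $\Sigma\cup\{e\}$, whose trees have precisely the yields
$\Lang{G}$. Here, $e$ is read as the empty word.
\end{theorem}

In this section, \emph{terms} are finite ranked trees over terminals,
\emph{symbols} from a finite ranked set, and nullary \emph{variables}
$y_1,y_2,\ldots$. Besides $\br$, $e$, and the letters, the terminals include a
binary $+$ and a nullary $\bot$. A \emph{substitution} $\theta$ maps each
symbol $g$ of rank $k$ to a term with variables among $y_1,\ldots,y_k$. Unless
specified, $\theta(g)=g(y_1,\ldots,y_k)$. It acts by
$g(T_1,\ldots,T_k)\theta=\theta(g)[y_j:=T_j\theta]$ and leaves terminals and
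variables in place. We compose substitutions from left to right.

Under call by name, each use of an argument resolves its choices anew. We
record this in the set $\Use(T)$ of \emph{use trees} of $T$, a first-order
version of resource terms~\cite{ER}:
\begin{itemize}
\item $\Use(\bot)=\emptyset$ and $\Use(T+T')=\Use(T)\cup\Use(T')$.
\item If $f$ is any other terminal or a variable, then
$\Use(f(T_1,\ldots,T_k))$ consists of the trees $f(t_1,\ldots,t_k)$ with
$t_j\in\Use(T_j)$.
\item If $g$ is a symbol, a tree in $\Use(g(T_1,\ldots,T_k))$ has the root $g$
and any finite unordered family of subtrees. Each subtree carries an
\emph{index} $j$ and belongs to $\Use(T_j)$.
\end{itemize}
If $T$ has neither symbols nor variables, $W(T)$ is the set of yields of trees
in $\Use(T)$.

For a set $V$ of use trees, $V\theta$ consists of the trees obtained from some
$t\in V$ as follows. Each node $v$ labeled with a symbol $g$ is replaced by a
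\emph{piece} $p_v\in\Use(\theta(g))$. The variable leaves of $p_v$ must be in
bijection with the children of $v$, leaves $y_j$ with children of index $j$,
and the children are attached there. We regard a terminal node as its own
piece. By induction on $T$, the use trees of $T[y_j:=T_j]$ arise from those of
$T$ by replacing each leaf $y_j$ independently by a use tree of $T_j$. A second
induction on $T$ then gives
\begin{equation}\label{use}
\Use(T\theta)=\Use(T)\theta.
\end{equation}

We describe the scheme from Theorem~\ref{totrees} by a finite system with one
equation for each \emph{unknown} $A$. An equation is either \emph{explicit},
$A=T$ for a term $T$ without variables, or \emph{composite},
\[ A=B\,[\,g(\bar x_g):=C_g\mid g\in D\,]. \]
Here, $B$ and the $C_g$ are unknowns, $D$ is a set of symbols, and $\bar x_g$
is a tuple of distinct nullary symbols, one for each argument of $g$. Define
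terms $A^m$ as follows. Let $A^0=\bot$. In the explicit case, $A^{m+1}=T$. In
the composite case, $A^{m+1}=B^m\theta_{A,m}$, where $\theta_{A,m}$ maps each
$g\in D$ to $C_g^m$ with $\bar x_g$ renamed to $y_1,y_2,\ldots$.
By~\eqref{use}, the sets $\Use(A^m)$ increase with $m$.

To obtain the system, let all rules of a nonterminal use the same parameters,
and regard these as symbols. After $\eta$-expansion with new nullary symbols,
each ground subterm of a right-hand side has the form
$M=h\,(\lambda\bar x_1.M_1)\cdots(\lambda\bar x_k.M_k)$. Take an unknown for
each such $M$ and each nonterminal, terminal, and parameter $h$. The equation
for $M$ is $M=h[g_1(\bar x_1):=M_1,\ldots,g_k(\bar x_k):=M_k]$, where
$g_1,\ldots,g_k$ are the parameters of $h$. If $h$ is a terminal or a
parameter, these are new nullary symbols, and its equation is the explicit one
$h=h(g_1,\ldots,g_k)$. A nonterminal $F$ with right-hand sides
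$M_1,\ldots,M_r$ gets the equation $F=F'[x_1:=M_1,\ldots,x_r:=M_r]$, where
$F'=\bot+x_1+\cdots+x_r$ is explicit.

The terms $S^m$ are the normal forms of finite unfoldings of the scheme, with
choices recorded by $+$, and they exhaust the whole unfolding. Hence
$\Lang{G}=\bigcup_mW(S^m)$. We fix a number $n\ge2$, polynomial in $|G|$, that
bounds the numbers of unknowns and symbols, the ranks, and the sizes of the
explicit terms.

\subsection{Descents}\label{sec:descents}
Let $V_0=\bigcup_m\Use(S^m)$ and fix $R\in V_0$ with yield $w$. Choose a path
$\pi$ from the root to a leaf by always entering a child with the most $b$'s
below it. A node of $R$ has \emph{color} $2$ if it lies on $\pi$. Otherwise, it
has color $1$ if its subtree contains $b$, and color $0$ if not. A \emph{flag}
is a $\br$-node of color $2$ with a child of color~$1$. There are at least
$\log_2|w|_b$ flags.

Let $\circ$ be a new unary symbol, which will stand for the context of a
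subterm. For an unknown $A$, put $V(A)=\bigcup_m\Use(\circ(A^m))$. A
\emph{descent} consists of trees $R_0=R,R_1,\ldots,R_\ell$, substitutions
$\theta_1,\ldots,\theta_\ell$, and sets $V_1,\ldots,V_\ell$, each of the form
$V(A)$, such that
\[ R_i\in V_i,\qquad R_{i-1}\in\{R_i\}\theta_i,\qquad
V_i\theta_i\subseteq V_{i-1}. \]
The pieces that turn $R_i$ into $R_{i-1}$ are part of the descent.

Under repeated replacement, the subtree at a node $v$ of $R_i$ turns into a
subtree of $R$. We give $v$ the color of its root. The nodes of $R$ that stem
from $v$ itself form the \emph{region} of $v$, and $v$ is \emph{loaded} if its
region contains a flag. The nodes of color $2$ form a path from the root of
$R_i$, the \emph{trunk}, which contains all loaded nodes. Its last node, the
\emph{end}, is the one whose region contains the leaf of $\pi$.

A \emph{thread} is a sequence of trunk nodes $z_i$ of $R_i$, for
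$1\le i\le\ell$, such that $z_{i-1}$ lies in the piece of $z_i$ for $i\ge2$. It
\emph{grows} at $i\ge2$ if this piece contains a loaded node other than
$z_{i-1}$. In that case, $z_i,\ldots,z_\ell$ are labeled with symbols.

\begin{lemma}\label{descent}
If $R$ has at least $(2n)^{2^{3s}}$ flags, then there is a descent with a
thread that grows at least $s$ times.
\end{lemma}
\begin{proof}
We start with $R_1=\circ(R)$, $V_1=V(S)$, and $\theta_1(\circ)=y_1$. Suppose we
have reached $R_{i-1}=\circ(t)$ and $V_{i-1}=V(A)$, where $t\in\Use(A^{m+1})$
and $A$ has a composite equation as above. Let $\theta=\theta_{A,m}$.
By~\eqref{use}, we can fix a tree $t_B\in\Use(B^m)$ and pieces $p_v$ that
produce $t$. The descent can be extended in two ways.

We can \emph{move to $t_B$}, by taking $R_i=\circ(t_B)$, $V_i=V(B)$, and
$\theta_i=\theta$.

We can also \emph{move to $p_v$}, for a trunk node $v$ of $t_B$ with a label
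$g\in D$. Let $V_i=V(C_g)$ and $R_i=\circ(p_v)$, with the variables renamed
back to $\bar x_g=(x_1,\ldots,x_k)$. The node $v$ stems from an occurrence of a
subterm $T=g(T_1,\ldots,T_k)$ in $B^m$. Let $E$ be $B^m$ with this occurrence
replaced by $y_1+T$, and put
\[ \theta_i(\circ)=\circ(E\theta),\qquad\theta_i(x_j)=T_j\theta. \]
Choosing the summand $y_1$ at $v$ and nowhere else shows that
$R_{i-1}\in\{R_i\}\theta_i$. For $m'\ge m$, the term $\circ(C_g^{m'})\theta_i$
differs from $\circ(B^m\theta)$ only in that one occurrence of $g$ may also be
expanded using $C_g^{m'}$. So its use trees are use trees of
$\circ(A^{m'+1})$, and $V_i\theta_i\subseteq V_{i-1}$.

Both moves decrease $m$, so we can use induction over them. Let $Z(t)$ be the
set of loaded nodes of $t$ other than the end. Note that
$Z(p_v)=Z(t)\cap p_v$, and that $Z(t_B)$ consists of the nodes, other than the
end, whose pieces meet $Z(t)$. We define weights $\omega(t,z)$ for
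$z\in Z(t)$. If the equation is explicit, then $\omega(t,z)=|Z(t)|\le n$.
Otherwise, let $z$ lie in $p_v$ and put
\[ \omega(t,z)=\delta\cdot\omega(t_B,v)\cdot\omega(p_v,z). \]
The second factor is read as $1$ if $v$ is the end of $t_B$, and the third is
read as $1$ if the label of $v$ is not in $D$. We let $\delta=2$ if $Z(t)$
meets both the piece of the end of $t_B$ and some other piece, and $\delta=1$
otherwise. By induction,
\[ \sum_{z\in Z(t)}1/\omega(t,z)=1\qquad\text{whenever $Z(t)\ne\emptyset$}. \]
Hence some weight is at least $|Z(t)|$, and a weight above $1$ implies
$|Z(t)|\ge2$.

Begin with a flag $z$ of $R$ whose weight is at least $(2n)^{2^{3s}}$. As long
as $\omega(t,z)>n$, the equation is composite and one of the last two factors
exceeds~$1$. We move to $(t_B,v)$ or $(p_v,z)$, whichever has the larger
weight. The old and new weights satisfy $\omega'\le\omega$ and
$2\omega\le(2\omega')^2$. The weight therefore decreases strictly at least $3s$
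times before it is at most $n$.

The resulting descent has three threads: the roots, the ends, and the selected
nodes. It suffices to show that one of them grows at each strict decrease.
Suppose we move to $t_B$. Then $\omega(p_v,z)>1$ or $\delta=2$. In the first
case the thread of selected nodes grows, and in the second the thread of ends.
Suppose we move to $p_v$. Then $\omega(t_B,v)>1$ or $\delta=2$, so $Z(t)$ has a
node outside $p_v$. This node is on the trunk and is neither the old root
$\circ$ nor the old end. If it is above $p_v$, it lies in the piece of the new
root. If it is below $p_v$, it lies in the piece of the new end.
\end{proof}

\subsection{Embeddings}\label{sec:embed}
The \emph{embedding} $\emb$ is the least relation on terms such that
$f(T_1,\ldots,T_k)\emb f(T'_1,\ldots,T'_k)$ whenever $T_j\emb T'_j$ for all
$j$, and $T\emb T'$ whenever $T$ embeds in a subterm of $T'$. A substitution
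$\xi$ is \emph{non-erasing} if $\xi(g)$ contains all of $y_1,\ldots,y_k$ for
each $g$ of rank $k$.

\begin{lemma}\label{embedding}
For $p,q\ge1$, there is a number $N$, exponential in a polynomial of
$p\,2^{q^2}$, with the following property. Let $T$ be a term without variables
and let $\xi_1,\ldots,\xi_N,\zeta$ be non-erasing substitutions, all over a
common set of at most $p$ symbols of rank at most $q$. Suppose the images of
$\zeta$ contain no symbols. Then there are $i\le j$ such that for all $k\ge3$,
\[ T\xi_1\cdots\xi_N\zeta\ \emb\
T\xi_1\cdots\xi_{i-1}(\xi_i\cdots\xi_j)^k\xi_{j+1}\cdots\xi_N\zeta. \]
\end{lemma}

Note that $N$ does not depend on the sizes of the substitutions. We use the
following Ramsey bound.
\begin{theorem}[Jecker~\cite{Jecker}]\label{ramsey}
Every sequence of $J_s(k)=(k\,2^{4s^2})^{(s^2+s+2)/2}$ Boolean $s\times s$
matrices has $k$ consecutive non-empty factors whose products are one and the
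same idempotent.
\end{theorem}
This applies to any monoid with $s$ elements and also to its monoid of subsets.
Both embed in the $s\times s$ matrices, by sending a set $X$ to the relation
$\{(a,ax)\mid x\in X\}$, where $a$ ranges over the monoid.

\begin{proof}[Proof of Lemma~\ref{embedding}]
\emph{Effects.} Let $o$ be a node of $\xi(g)$ that is labeled with a symbol
$h$. Its \emph{effect} is $(g,M,h)$, where $M$ is the set of pairs $(j,j')$
such that $y_j$ occurs in the $j'$-th subtree of $o$. Put
$(g,M,h)(h,M',h')=(g,MM',h')$, using composition of relations, and let all
other products be $0$. With an identity adjoined, we get a monoid with
$s\le p^22^{q^2}+2$ elements. Let $\alpha(\xi)$ consist of $0$ and the effects
of all symbol nodes in the images of $\xi$. For non-erasing substitutions, we
have $\alpha(\xi\xi')=\alpha(\xi)\alpha(\xi')$. Indeed, the symbol nodes of
$\xi(g)\xi'$ arise from pairs of a node of $\xi(g)$, labeled $h$ say, and a
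symbol node of $\xi'(h)$. Each such pair occurs, and the effects multiply.

Let $r=J_s(q)$ and $N=J_s(r)$. Then some factor $\xi_i\cdots\xi_j$ splits into
$r$ blocks whose compositions $X_1,\ldots,X_r$ have the same idempotent image
$E$ under $\alpha$. We absorb the preceding substitutions into $T$ and the
subsequent ones into $\zeta$. With $Y=(X_1\cdots X_r)^{k-2}$, we have
$\alpha(Y)=E$. We must compare the results of applying to $T$ the \emph{short}
sequence $X_1,\ldots,X_r,\zeta$ and the \emph{long} sequence
$X_1,\ldots,X_r,Y,X_1,\ldots,X_r,\zeta$.

\emph{Stacks.} A \emph{stack} for either sequence is a list
$\sigma=o_0\cdots o_m$. Here $o_0$ is a node of $T$, and for $l\ge1$, the node
$o_{l-1}$ is labeled with a symbol and $o_l$ is a node of its image under the
$l$-th substitution. We write $\sigma.j$ for $\sigma$ with $o_m$ replaced by
its $j$-th child. The \emph{value} of $\sigma$ is obtained from the subterm at
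$o_m$ by applying the remaining substitutions and replacing each $y_j$ by the
value of $(o_0\cdots o_{m-1}).j$. We denote it by $\val$ for the short sequence
and by $\val'$ for the long one. Values unfold along the following
\emph{steps}.
\begin{itemize}
\item If $o_m$ is a terminal $f$, then $\sigma$ steps to each $\sigma.j$, and
its value is $f$ applied to their values.
\item If $o_m$ is a symbol, then $\sigma$ steps to $\sigma o$, where $o$ is the
root of its image. The value is unchanged.
\item If $o_m$ is $y_j$, then $\sigma$ steps to $(o_0\cdots o_{m-1}).j$. The
value is unchanged.
\end{itemize}
If nodes are ordered by preorder, each step increases the stack
lexicographically. As there are finitely many stacks, we may use induction
along steps.

Since the substitutions are non-erasing, replacing $o_m$ by a descendant
replaces the value by a subterm. It follows that the value of an extension
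$\sigma\lambda$ is a subterm of the value of $\sigma$. By induction on the
length of $\lambda$, we also obtain:
\begin{itemize}
\item[$(*)$] If $\lambda$ consists of symbol nodes whose effects have the
product $(g,M,h)$, and $(j,j')\in M$, then the value of $\sigma.j$ is a subterm
of the value of $(\sigma\lambda).j'$.
\end{itemize}

\emph{Ripe stacks.} A short stack $\rho=o_0\cdots o_m$ of symbol nodes is
\emph{ripe} if there are $0\le m_0<\cdots<m_q=m$ such that the $q$ factors
$o_{m_{a-1}+1}\cdots o_{m_a}$ have the same idempotent effect $(h,M,h)$. By the
choice of $r$, each stack $o_0\cdots o_r$ of symbol nodes has a ripe prefix.

For every ripe $\rho$ without a ripe proper prefix, fix such a factorization
and write $\rho_a=o_0\cdots o_{m_a}$. Since $(h,M,h)\in E=EE$, there is a list
$\lambda$ of symbol nodes with this effect that runs through
$X_{m+1},\ldots,X_r,Y,X_1,\ldots,X_{m_0}$. Thus, each short stack $\rho_0\nu$
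has a \emph{shifted} long stack $\rho\lambda\nu$.

Call $\rho_a.j$ an \emph{exit} of $\rho$ if $(j,j)\in M$. We claim that a
sequence of steps from $\rho$ visits an exit while $\rho_0$ is still a proper
prefix of the stack, or else keeps $\rho_0$ as a proper prefix throughout.
Indeed, to lose this prefix, it must visit stacks
$\rho_q.j_q,\ldots,\rho_0.j_0$ in this order. On the way from
$(o_0\cdots o_l).j'$ to $(o_0\cdots o_{l-1}).j$, the entry at position $l$
moves downwards until it reaches $y_j$. Hence $(j,j')$ belongs to the relation
in the effect of $o_l$, and so $(j_{a-1},j_a)\in M$ for all $a$. Among the
$q+1$ indices, we have $j_{a'}=j_a$ for some $a'<a$. As $MM=M$, the stack
$\rho_a.j_a$ is an exit, and $a\ge1$. This proves the claim.

\emph{The simulation.} We relate short stacks to long stacks in two cases.
\begin{itemize}
\item[(A)] If no proper prefix of $\sigma$ is ripe, then $\sigma$ is also a
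long stack, and we relate $\sigma$ to itself.
\item[(B)] If $\rho$ is as above and $\sigma=\rho_0\nu$ is reachable from
$\rho$ without visiting an exit of $\rho$, we relate $\sigma$ to
$\rho\lambda\nu$.
\end{itemize}
We show that $\val(\sigma)\emb\val'(\sigma')$ for all related pairs
$(\sigma,\sigma')$. We use induction along steps and, for each $\sigma$, treat
(B) first.

In case (B), both stacks have the same top node and make corresponding steps.
The successors are again related by (B), unless the short successor is an exit
$\rho_a.j$. The long successor is then $(\rho_a\mu).j$, where
\[ \mu=o_{m_a+1}\cdots o_m\;\lambda\;o_{m_0+1}\cdots o_{m_a} \]
has the effect $(h,M,h)$. By $(*)$, the term $\val'(\rho_a.j)$ is a subterm of
$\val'((\rho_a\mu).j)$. Since $\rho_a.j$ falls under (A), induction gives
$\val(\rho_a.j)\emb\val'((\rho_a\mu).j)$. So the embedding holds for all
successors, and hence for the pair itself.

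In case (A), if $\sigma$ is not ripe, it makes the same steps in both
sequences, and the successors fall under (A). If $\sigma=\rho$ is ripe, its
shifted stack $\sigma'$ extends $\rho$. Then $\val(\rho)\emb\val'(\sigma')$ by
case (B), and $\val'(\sigma')$ is a subterm of $\val'(\rho)$.

The lemma is case (A) for the stack that consists of the root of $T$.
\end{proof}

\subsection{Pumping}\label{sec:pump}
The substitutions of a descent may be erasing and may contain $\bot$.
Furthermore, the new $b$'s must appear in the same word that retains $w$. We
deal with both points by rebuilding the substitutions from the pieces that were
actually used.

\begin{proof}[Proof of Proposition~\ref{pumping}]
Consider a descent with a thread $(z_i)$. The \emph{profile} of a symbol node
$v$ of $R_i$ records its label, its color, whether it is loaded, whether
$v=z_i$, and the set of pairs (index, color) of its children. We treat a
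profile as a new symbol with one argument for each such pair. There are at most
$p=12(n+1)2^{3n}$ profiles, each of rank at most $q=3n$. Let $\Delta_i$ be the
set of profiles in $R_i$.

\emph{Folding.} We turn $R_i$ and the pieces into terms over profiles by an
operation $\fold$. Terminal nodes and variable leaves are kept. A symbol node
is replaced by its profile, whose argument for the pair $(j,\kappa)$ is the sum
of the folded subtrees with index $j$ and color $\kappa$. All nodes keep their
colors, where a variable leaf of a piece has the color of the matching child
and a $+$ has the color of its summands. For $P\in\Delta_i$, define
\[ \hat\theta_i(P)=\sum_{\text{$v$ in $R_i$ of profile $P$}}\fold(p_v), \]
where a leaf $y_j$ of color $\kappa$ becomes the variable for the argument
$(j,\kappa)$ of $P$. Then $\hat\theta_i$ is non-erasing, and its images contain
no $\bot$ and only symbols from $\Delta_{i-1}$.

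Each tree or piece $t$, labeled with profiles, is a use tree of $\fold(t)$.
So~\eqref{use} gives
\begin{equation}\label{retained}
w\in W(\fold(R_i)\,\hat\theta_i\cdots\hat\theta_1).
\end{equation}
Conversely, if $t\in\Use(T)$, then every use tree of $\fold(t)$ lies in
$\Use(T)$ once profiles are replaced by labels and pairs by indices. This
follows by induction on $T$. Under this replacement, use trees of $\fold(R_i)$
therefore become members of $V_i$, and pieces for $\hat\theta_i$ become pieces
for $\theta_i$.

\emph{The pumped term.} Take $N$ from Lemma~\ref{embedding} and let
$s=Nn2^p+1$, which is doubly exponential in a polynomial of $n$. If
$\log_2|w|_b\ge(2n)^{2^{3s}}$, then by Lemma~\ref{descent} we may assume that
the thread grows at least $s$ times. This is a five-fold exponential threshold
for $|w|_b$, as required.

Among the indices at which the thread grows, there are $i_0>\cdots>i_N$ with
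the same pair $(V_i,\Delta_i)$. Apply Lemma~\ref{embedding} to
\[ T=\fold(R_{i_0}),\qquad
\xi_a=\hat\theta_{i_{a-1}}\cdots\hat\theta_{i_a+1},\qquad
\zeta=\hat\theta_{i_N}\cdots\hat\theta_1. \]
For $k\ge3$, let $T_k$ be the term on the right-hand side of the lemma. The
repeated factor leads from $V_{i_0}$ into $V_{i_0}$, so the previous paragraph
and~\eqref{use} give $\Use(T_k)\subseteq V_0$. Hence
$W(T_k)\subseteq\Lang{G}$.

Since $T_k$ contains no $\bot$, each of its subterms generates some word. By
induction on the definition of $\emb$, it follows that $T'\emb T_k$ implies
$W(T')\subseteq\dc{W(T_k)}$. With~\eqref{retained}, we obtain a $w'\in W(T_k)$
such that $w\preceq w'$.

\emph{Counting.} It remains to show that every word in $W(T_k)$ has at least
$k$ letters $b$. The substitutions $\hat\theta_i$ respect colors: the root of
$\hat\theta_i(P)$ has the color of $P$, and each variable has the color of the
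corresponding argument. Therefore, each node of $T_k$ other than $+$ agrees
with some node of $R$ in its label, its color, and the colors of its children.
In particular, every word generated by a subterm of color $1$ contains $b$.

A \emph{trunk} of a colored term is a maximal path of nodes of color $2$ from
the root. Say that a node \emph{counts} if it is a flag, or a profile that is
loaded and does not belong to the thread. Each trunk of a term
$T'\hat\theta_i$ arises from a trunk of $T'$ by replacing every profile $P$ on
it by some $+$-nodes and the trunk part of a piece $p_v$, where $v$ has profile
$P$. If $P$ counts, this part contains a node that counts. If $P$ is the
profile of $z_i$ and $i\ge2$, then $v=z_i$, so this part contains $z_{i-1}$.
It contains an additional node that counts if the thread grows at $i$. Flags
remain flags.

The only trunk of $T$ contains the profile of $z_{i_0}$, which is also the
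profile of every $z_{i_a}$, because the sets $\Delta_{i_a}$ coincide. The
thread grows in the first step of each $\xi_a$. Thus, each application of some
$\xi_a$ keeps this profile on every trunk and adds a node that counts, and
$\zeta$ does not decrease their number. So every trunk of $T_k$ has at least
$k$ flags. A use tree of $T_k$ follows one trunk and contains a $b$ beside each
of its flags. Hence $|w'|_b\ge k$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AMO} K.~Aehlig, J.~G. de Miranda, and C.-H.~L. Ong.
Safety is not a restriction at level 2 for string languages. FoSSaCS 2005.

\bibitem{AK17} K.~Asada and N.~Kobayashi.
Pumping lemma for higher-order languages. ICALP 2017. arXiv:1705.10699.

\bibitem{AK20} K.~Asada and N.~Kobayashi.
Size-preserving translations from order-$(n+1)$ word grammars to order-$n$ tree
grammars. FSCD 2020.

\bibitem{BB} B.~S. Baker and R.~V. Book.
Reversal-bounded multipushdown machines. \emph{J. Comput. Syst. Sci.} 8, 1974.

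\bibitem{CPSW} L.~Clemente, P.~Parys, S.~Salvati, and I.~Walukiewicz.
The diagonal problem for higher-order recursion schemes is decidable. LICS 2016.

\bibitem{ER} T.~Ehrhard and L.~Regnier.
Uniformity and the Taylor expansion of ordinary lambda-terms.
\emph{Theor. Comput. Sci.} 403, 2008.

\bibitem{HKO} M.~Hague, J.~Kochems, and C.-H.~L. Ong.
Unboundedness and downward closures of higher-order pushdown automata. POPL 2016.

\bibitem{Haines} L.~H. Haines.
On free monoids partially ordered by embedding. \emph{J. Combin. Theory} 6, 1969.

\bibitem{Jecker} I.~Jecker.
A Ramsey theorem for finite monoids. STACS 2021. arXiv:2101.05895.

\bibitem{MMZ} R.~Mandel, C.~Mascle, and G.~Zetzsche.
The complexity of downward closures of indexed languages. LICS 2026.
arXiv:2601.19466.

\bibitem{Ong} C.-H.~L. Ong.
On model-checking trees generated by higher-order recursion schemes. LICS 2006.

\bibitem{Parys} P.~Parys.
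The complexity of the diagonal problem for recursion schemes. FSTTCS 2017.

\bibitem{Schmitz} S.~Schmitz.
Complexity hierarchies beyond Elementary. \emph{ACM Trans. Comput. Theory} 8, 2016.

\bibitem{Uezato} Y.~Uezato.
Unsafe higher-order recursion schemes can generate non-context-sensitive word
languages. 2026. arXiv:2612.15314.

\bibitem{Z15} G.~Zetzsche.
An approach to computing downward closures. ICALP 2015.

\bibitem{Z16} G.~Zetzsche.
The complexity of downward closure comparisons. ICALP 2016. arXiv:1605.03149.
\end{thebibliography}

\end{document}
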